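# A direct proof of the diffusion limit in slowly varying random waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mode amplitudes in a slowly varying random waveguide solve differential equations driven by a fast noise and by fast phases with variable frequencies. Borcea, Garnier and Wood obtained their limit from a diffusion approximation theorem, which they proved with three correctors. We give a shorter proof that uses no corrector and no Poisson equation. The equation is integrated twice, tightness follows from one inequality for the fourth moment, and a single shift of the integration variable averages both the noise and the phases. The noise need not be Markovian, and the frequencies may cross resonances. We also deduce the limit of the mode amplitudes and calculate its generator.

## 1. Introduction

Small random perturbations of a waveguide couple its modes, and over long distances the mode amplitudes behave like a diffusion process. This description has been used for sound in the ocean [9], for waveguides with rough boundaries [1], and in many related problems [5]. It rests on the limit theorems for random differential equations of Khasminskii [8] and of Papanicolaou and Kohler [13]. Systems that combine noise with fast rotations are studied in [4].

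When the cross-section varies slowly, so do the mode wavenumbers, and the phases pass through resonances. Borcea, Garnier and Wood proved a diffusion approximation theorem for this situation [3, Theorem 6.1] and applied it to the mode amplitudes [3, Theorem 4.1]. They solve Poisson equations on the product of the state space of the noise with a torus, treating rational and irrational frequency ratios separately. They then build three correctors, the last by an Abel regularization, and appeal to the perturbed test function method [5, 11] for the convergence. Another approach to diffusion approximation uses rough paths [6, 15]. It requires an invariance principle for iterated integrals and bounds on their moments.

In this paper we prove the diffusion approximation theorem directly. From the theory of diffusions we need only Kolmogorov's tightness criterion and the standard facts on martingale problems with Lipschitz coefficients.

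The individual devices are classical. Iterating the integral equation and combining mixing estimates with the martingale problem is the approach of Kesten and Papanicolaou [7], the closest in method to ours. Sobolev-type arguments for inserting a random point in a mixing inequality appear in [10, Chapter 5]. Small translations of an integral are familiar from averaging theory. The simplification comes from two observations. First, the fourth moment of an increment satisfies a closed inequality. Second, after a translation by $r$ correlation lengths, averaging over $r$ both decouples the noise and produces the mean value over the phases. No partition into blocks and no analysis of resonances is needed.

Section 2 describes the noise and the waveguide model, and section 3 states the limit of the mode amplitudes. The main result and its complete proof are in section 4, which depends only on section 2.1. Section 5 is a summary. Appendix A compares our hypotheses with those of [3]. Appendices B and C contain the calculation of the waveguide generator, which is not written out in [3].

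## 2. Formulation of the problem

### 2.1. The driving process

Let $q(\zeta)$, $\zeta\in\mathbb R$, be a stationary, progressively measurable process with values in a space $E$. Its mixing rate is

$$
\rho(\zeta)=\sup|\operatorname{Cov}(\Phi,Y)|,\qquad \zeta\ge0,
$$

where $\Phi$ is a function of $(q(\tau))_{\tau\le0}$ with $\mathbb E\Phi^2\le1$, and $Y$ is a function of $(q(\tau))_{\tau\ge\zeta}$ with $|Y|\le1$. The function $\rho$ is nonincreasing. We assume that

$$
\int_0^\infty\rho(\zeta)\,d\zeta<\infty. \tag{2.1}
$$

Appendix A shows that this covers both classes of noise in [3]: Markov processes with the Fredholm alternative, in the sense used there, and $\phi$-mixing processes with $\phi^{1/2}$ integrable.

### 2.2. The mode coupling equations

Like [3, Theorem 4.1], our waveguide result concerns the closed system for the forward going amplitudes obtained in [3, sections 3.3 and 4.2]. We take this system as the model.

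Consider a sector of the waveguide that begins at the source or at a turning point, and ends at the next turning point. Let $z\in[0,Z)$ be the scaled distance traveled by the wave in this sector. This reverses the axis of [3] and removes the minus sign in front of the generator there. The width $D(z)$ is $C^2$ and strictly decreasing, with $D'(0)\ne0$ if $z=0$ is a turning point. For a wavenumber $k$, set

$$
\mu_j=\pi j/D,\qquad \beta_j=|k^2-\mu_j^2|^{1/2}.
$$

The modes $j\le N$ propagate and the others are evanescent.

The boundary fluctuations have strength $\sigma$. They are modeled by a centered stationary process $\nu$ with autocorrelation $\mathcal R$ and power spectral density $\widehat{\mathcal R}$. The process $q=(\nu,\nu',\nu'')$ is bounded and satisfies (2.1).

The amplitudes $b^\varepsilon\in\mathbb C^N$ start from a given $b_o$ and solve

$$
\frac{db^\varepsilon}{dz}=\Big[\frac1{\sqrt\varepsilon}A\Big(\frac z\varepsilon,\vartheta^\varepsilon(z),z\Big)+B^\varepsilon(z)\Big]b^\varepsilon,
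\qquad \frac{d\vartheta_j^\varepsilon}{dz}=\frac{\beta_j(z)}\varepsilon. \tag{2.2}
$$

The leading matrix has entries $A_{jl}(\zeta,\vartheta,z)=i\,c_{jl}\,n_{jl}(\zeta)\,e^{i(\vartheta_l-\vartheta_j)}$, where

$$
c_{jl}=\frac{\sigma(-1)^{j+l}\mu_j\mu_l}{2\sqrt{\beta_j\beta_l}},\qquad
n_{jj}=\nu,\qquad n_{jl}=\frac{\nu''+2i\beta_l\nu'}{\beta_l^2-\beta_j^2}\quad(j\ne l).
$$

The matrix $B^\varepsilon$, described in appendix C, collects the terms of order one, including the coupling through the evanescent modes.

## 3. The asymptotic limit

**Theorem 1.** *For every $T<Z$, the amplitudes $b^\varepsilon$ converge in distribution in $C([0,T];\mathbb C^N)$, as $\varepsilon\to0$, to the inhomogeneous diffusion $b$ with the generator $\mathcal L_{P,z}+\mathcal L_{\psi,z}$ defined below.*

In the variables $b_j=P_j^{1/2}e^{i\psi_j}$, with indices running from $1$ to $N$,

$$
\mathcal L_{P,z}=\sum_{j\ne l}G^{(c)}_{jl}\big[P_jP_l(\partial_{P_j}-\partial_{P_l})\partial_{P_j}+(P_l-P_j)\partial_{P_j}\big],
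$$

$$
\begin{aligned}
\mathcal L_{\psi,z}={}&\frac18\sum_{j\ne l}G^{(c)}_{jl}\Big[\frac{P_j}{P_l}\partial^2_{\psi_l}+\frac{P_l}{P_j}\partial^2_{\psi_j}+2\partial_{\psi_j}\partial_{\psi_l}\Big]
+\frac12\sum_{j,l}G^{(0)}_{jl}\partial_{\psi_j}\partial_{\psi_l}\\
&+\frac12\sum_{j\ne l}G^{(s)}_{jl}\partial_{\psi_j}+\sum_j\big(\kappa_j^{(0)}+\kappa_j^{(1)}\big)\partial_{\psi_j}.
\end{aligned}
$$

The coefficients are

$$
G^{(c)}_{jl}=c_{jl}^2\widehat{\mathcal R}(\beta_j-\beta_l),\quad
G^{(0)}_{jl}=c_{jl}^2\widehat{\mathcal R}(0),\quad
G^{(s)}_{jl}=2c_{jl}^2\int_0^\infty\mathcal R(\zeta)\sin[(\beta_j-\beta_l)\zeta]\,d\zeta,
$$

and

$$
\begin{aligned}
\kappa_j^{(0)}={}&\frac{\sigma^2}{2\beta_j}\Big[\Big(\frac{\pi^2j^2}{12}+\frac1{16}\Big)\mathcal R''(0)-\frac34\mu_j^2\mathcal R(0)\Big]
+\sum_{l>N}\frac{\sigma^2\mu_j^2\mu_l^2}{2\beta_j\beta_l(\beta_j^2+\beta_l^2)^2}\Big\{-\beta_l\mathcal R''(0)\\
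&+\int_0^\infty\mathcal R''(\zeta)e^{-\beta_l\zeta}\big[(\beta_l^2-\beta_j^2)\cos\beta_j\zeta-2\beta_j\beta_l\sin\beta_j\zeta\big]d\zeta\Big\},\\
\kappa_j^{(1)}={}&\sum_{l\le N,\ l\ne j}\frac{c_{jl}^2}{\beta_l-\beta_j}\Big[\mathcal R(0)-\frac{\mathcal R''(0)}{(\beta_j+\beta_l)^2}\Big].
\end{aligned}
$$

The Cartesian form of the limit, valid also where an amplitude vanishes, is equation (B.3).

These formulas agree with [3], except that $\kappa_j^{(1)}$ is printed there without the factor $\sigma^2$ and with the opposite sign in front of $\mathcal R''(0)$. The correction affects only a deterministic phase, and not the transport of power. Theorem 1 is deduced in appendix B from the general theorem that follows.

## 4. Diffusion approximation theorem

On an interval $[0,Z)$, with $Z\le\infty$, consider the system

$$
\frac{dX^\varepsilon}{dz}=\frac1{\sqrt\varepsilon}F\big(X^\varepsilon,q(z/\varepsilon),\theta^\varepsilon(z),z\big),\qquad
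\frac{d\theta^\varepsilon}{dz}=\frac{\beta(z)}\varepsilon. \tag{4.1}
$$

Here $X^\varepsilon(0)=x_o\in\mathbb R^d$, the initial phase $\theta^\varepsilon(0)\in\mathbb R^p$ is deterministic, $\beta$ is continuous, and $q$ satisfies (2.1). The measurable field $F(x,q,\theta,z)$ has the following properties.

1. It is smooth in $x$. The field and its $x$-derivatives are continuous in $(x,\theta,z)$, and bounded for $(x,z)$ in compact sets, uniformly in $q$ and $\theta$.
2. It is centered: $\mathbb EF(x,q(0),\theta,z)=0$.
3. It has period one in each component of $\theta$.

We do not require, as [3] does, that $F$ be a sum of fields with one phase each, or that the frequencies be bounded away from zero.

For a smooth function $f$, define

$$
\mathcal K_\zeta(x,\theta,z)=\mathbb E\Big[F(x,q(0),\theta,z)\cdot\nabla\Big(F(x,q(\zeta),\theta+\zeta\beta(z),z)\cdot\nabla f(x)\Big)\Big].
$$

By property 2, $\mathcal K_\zeta$ and its $x$-derivatives are $O(\rho(\zeta))$ on compact sets. Thus $\mathcal K=\int_0^\infty\mathcal K_\zeta\,d\zeta$ is continuous. For each $z$, the averages

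$$
\mathcal K^S(x,\theta,z)=\frac1S\int_0^S\mathcal K(x,\theta+r\beta(z),z)\,dr \tag{4.2}
$$

converge as $S\to\infty$, uniformly in $\theta$ and locally uniformly in $x$. Indeed, such convergence is evident for functions $g(x)e^{2\pi in\cdot\theta}$, and the Stone–Weierstrass theorem extends it to all continuous periodic functions.

The limit is $\mathcal L_zf=\sum_mh_m\partial_mf+\sum_{m,n}a_{mn}\partial_m\partial_nf$, with

$$
\begin{aligned}
h_m&=\sum_n\Big\langle\int_0^\infty\mathbb E\big[F_n(x,q(0),\cdot,z)\,\partial_nF_m(x,q(\zeta),\cdot+\zeta\beta(z),z)\big]d\zeta\Big\rangle,\\
a_{mn}&=\Big\langle\int_0^\infty\mathbb E\big[F_n(x,q(0),\cdot,z)\,F_m(x,q(\zeta),\cdot+\zeta\beta(z),z)\big]d\zeta\Big\rangle,
\end{aligned}
$$

where the brackets denote the mean value along the line $\theta+r\beta(z)$.

The statement in [3] presupposes that these coefficients define a diffusion. We make this explicit:

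4. For almost every $z$, the coefficients $h$ and $a$ do not depend on $\theta$. The diffusion with generator $\mathcal L_z$, started at $x_o$, does not explode.

The first part holds, for example, when the frequencies are rationally independent at almost every $z$. It cannot simply be omitted (appendix A). The second part holds when $\nabla_xF$ is bounded.

**Theorem 2.** *Under these hypotheses, for every $T<Z$, the processes $X^\varepsilon$ converge in distribution in $C([0,T];\mathbb R^d)$, as $\varepsilon\to0$, to the diffusion $X$ with generator $\mathcal L_z$ started at $x_o$.*

**Proof.** Until the last step, suppose that $F$ vanishes for $x$ outside a ball $\mathbb B$ containing $x_o$. Write

$$
X_v=X^\varepsilon(v),\qquad F^v(x)=F(x,q(v/\varepsilon),\theta^\varepsilon(v),v),\qquad V_v=F^v\cdot\nabla,
$$

and let $\mathcal F_v$ be the $\sigma$-algebra generated by $(q(\tau))_{\tau\le v/\varepsilon}$. Then $X_v$ is $\mathcal F_v$-measurable, stays in $\mathbb B$, and moves at speed at most $C/\sqrt\varepsilon$. Constants $C$ never depend on $\varepsilon$.

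*Step 1: the expansion.* For $s\le u\le t$, the chain rule gives

$$
f(X_t)-f(X_s)=\frac1{\sqrt\varepsilon}\int_s^tV_uf(X_u)\,du,\qquad
V_uf(X_u)=V_uf(X_s)+\frac1{\sqrt\varepsilon}\int_s^uV_vV_uf(X_v)\,dv.
$$

Substituting the second identity in the first and setting $u=v+\varepsilon\zeta$, we obtain, path by path,

$$
f(X_t)-f(X_s)=\frac1{\sqrt\varepsilon}\int_s^tV_uf(X_s)\,du+\int_s^tdv\int_0^{(t-v)/\varepsilon}V_vV_{v+\varepsilon\zeta}f(X_v)\,d\zeta. \tag{4.3}
$$

In the expression

$$
V_vV_uf=\sum_{m,n}\big[F_n^v\,\partial_mf\;\partial_nF_m^u+F_n^v\,\partial_m\partial_nf\;F_m^u\big],
$$

the last factor of each term is a centered field that depends only on $q(u/\varepsilon)$. At the point $X_v$, the other factors are $\mathcal F_v$-measurable. Lemma 3 below therefore gives

$$
\big|\mathbb E[\Phi\,V_vV_{v+\varepsilon\zeta}f(X_v)]\big|\le C\rho(\zeta)\,\big\||\nabla f(X_v)|+|\nabla^2f(X_v)|\big\|_{L^2} \tag{4.4}
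$$

for every $\mathcal F_v$-measurable $\Phi$ with $|\Phi|\le1$. Here $f$ may depend on an $\mathcal F_v$-measurable parameter.

*Step 2: tightness.* Take $f(x)=|x-X_s|^4$ and let $m(t)=\mathbb E|X_t-X_s|^4$. The first term on the right of (4.3) is zero, because $\nabla f(X_s)=0$. On $\mathbb B$ we have $|\nabla f|+|\nabla^2f|\le C|x-X_s|^2$, so (4.4) and (2.1) yield

$$
m(t)\le C\int_s^tm(v)^{1/2}\,dv.
$$

Thus $M=\sup_{[s,t]}m$ satisfies $M\le C(t-s)M^{1/2}$, and

$$
\mathbb E|X_t-X_s|^4\le C^2(t-s)^2.
$$

By Kolmogorov's criterion, the laws of $X^\varepsilon$ are tight in $C([0,T];\mathbb R^d)$.

*Step 3: the limit.* The averages (4.2) have $x$-derivatives bounded uniformly in $S$. Hence $h$ and $a$ are measurable in $z$, and bounded together with all their $x$-derivatives. In particular, $\int_s^t\mathcal L_vf(X_v)\,dv$ is a bounded continuous function of the path. Apply Lemma 4 below, with $\Phi$ a bounded continuous function of the path up to $s$. It follows that every limit point solves the martingale problem for $\mathcal L_z$.

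For $e\in\mathbb R^d$, expanding the square and using (2.1) gives

$$
2\,e\cdot a\,e=\lim_{S\to\infty}\frac1S\,\mathbb E\Big(\int_0^Se\cdot F(x,q(r),\theta+r\beta(z),z)\,dr\Big)^2\ge0. \tag{4.5}
$$

A nonnegative definite matrix with bounded second derivatives has a Lipschitz square root [14, section 5.2]. Moreover, a martingale problem has exactly one solution if its drift and a square root of its diffusion matrix are bounded, measurable, and uniformly Lipschitz in $x$ [14, section 6.3]. These facts, applied to $h$ and $a+a^T$, show that the limit point is unique.

*Step 4: localization.* For general $F$, let $\chi(x)$ be a smooth cutoff equal to one near $\{|x|\le R\}$. The field $\chi F$ satisfies the hypotheses, with coefficients $\chi^2a$ and $\chi^2h+\chi\,a\nabla\chi$. Its solutions $X^{\varepsilon,R}$ therefore converge to a diffusion $X^R$.

Until they reach $|x|=R$, the processes $X^{\varepsilon,R}$ and $X^\varepsilon$ coincide, and $X^R$ and $X$ have the same law [14, section 10.1]. By the portmanteau theorem,

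$$
\limsup_{\varepsilon\to0}\mathbb P\big(X^\varepsilon\ne X^{\varepsilon,R}\text{ on }[0,T]\big)\le\mathbb P\Big(\sup_{[0,T]}|X^R|\ge R\Big)=\mathbb P\Big(\sup_{[0,T]}|X|\ge R\Big).
$$

The right side tends to zero as $R\to\infty$. This proves the convergence, and also shows that the probability that $X^\varepsilon$ blows up before $T$ tends to zero. $\square$

It remains to prove the two lemmas. Both are in the setting of steps 1–3.

**Lemma 3.** *Let $v\le u$. Let $G(x)$ be a smooth random function supported in $\mathbb B$, determined by $(q(\tau))_{\tau\ge u/\varepsilon}$, with $|\partial_1\cdots\partial_dG|\le M$. Set $\overline G(x)=\mathbb EG(x)$. If $\Phi\in L^2$ and $\xi\in\mathbb R^d$ are $\mathcal F_v$-measurable, then*

$$
\big|\mathbb E\big[\Phi\,\big(G(\xi)-\overline G(\xi)\big)\big]\big|\le M\,|\mathbb B|\,\|\Phi\|_{L^2}\,\rho\Big(\frac{u-v}\varepsilon\Big).
$$

**Proof.** We have $G(\xi)=\int_{\mathbb B}1_{\{y\le\xi\}}\,\partial_1\cdots\partial_dG(y)\,dy$, where the inequality is coordinatewise. The expectation therefore equals

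$$
\int_{\mathbb B}\operatorname{Cov}\big(\Phi1_{\{y\le\xi\}},\,\partial_1\cdots\partial_dG(y)\big)\,dy,
$$

and the definition of $\rho$ bounds the integrand. $\square$

**Lemma 4.** *Let $f$ be smooth and $0\le s<t\le T$. Let $\Phi=\Phi^\varepsilon$ be $\mathcal F_s$-measurable, with $|\Phi|\le1$. Then*

$$
\lim_{\varepsilon\to0}\mathbb E\Big[\Phi\Big(f(X_t)-f(X_s)-\int_s^t\mathcal L_vf(X_v)\,dv\Big)\Big]=0.
$$

**Proof.** Multiply (4.3) by $\Phi$ and take expectations. By Lemma 3 with $G=V_uf$, the first term is at most

$$
\frac C{\sqrt\varepsilon}\int_s^t\rho\Big(\frac{u-s}\varepsilon\Big)du=O(\sqrt\varepsilon).
$$

The second term is $I^\varepsilon=\int_0^\infty J^\varepsilon(\zeta)\,d\zeta$, where

$$
J^\varepsilon(\zeta)=\int_s^t1_{\{v+\varepsilon\zeta\le t\}}\,\mathbb E\big[\Phi\,V_vV_{v+\varepsilon\zeta}f(X_v)\big]\,dv.
$$

By (4.4), $|J^\varepsilon(\zeta)|\le C\rho(\zeta)$.

Fix $\zeta,r\ge0$ and replace $v$ by $v+\varepsilon r$. This moves the interval of integration by $O(\varepsilon)$ and the point $X_v$ by $O(\sqrt\varepsilon)$. Hence

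$$
J^\varepsilon(\zeta)=\int_s^t\mathbb E[\Phi\,G_v(X_v)]\,dv+o(1),\qquad G_v=V_{v+\varepsilon r}V_{v+\varepsilon(r+\zeta)}f.
$$

The field $G_v$ involves the noise only from $v/\varepsilon+r$ on. By Lemma 3, replacing it with its mean costs at most $C\rho(r)$, with $C$ independent of $r$ and $\zeta$.

For fixed $\tau$, we have $\theta^\varepsilon(v+\varepsilon\tau)=\theta^\varepsilon(v)+\tau\beta(v)+o(1)$, uniformly in $v$. Stationarity and property 1 then give

$$
\overline G_v(x)=\mathcal K_\zeta\big(x,\theta^\varepsilon(v)+r\beta(v),v\big)+o(1),
$$

uniformly in $x$ and $v$. Consequently,

$$
\limsup_{\varepsilon\to0}\Big|J^\varepsilon(\zeta)-\mathbb E\Big[\Phi\int_s^t\mathcal K_\zeta\big(X_v,\theta^\varepsilon(v)+r\beta(v),v\big)dv\Big]\Big|\le C\min\{\rho(r),\rho(\zeta)\},
$$

where we also used that both terms on the left are bounded by $C\rho(\zeta)$ for all $\varepsilon$.

Integrate over $\zeta$ and average over $r\in[0,S]$. Fatou's lemma, with the dominating function $C\rho(\zeta)$, gives

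$$
\begin{aligned}
\limsup_{\varepsilon\to0}\Big|I^\varepsilon-\mathbb E\Big[\Phi\int_s^t\mathcal L_vf(X_v)\,dv\Big]\Big|
\le{}&\frac CS\int_0^Sdr\int_0^\infty\min\{\rho(r),\rho(\zeta)\}\,d\zeta\\
&+\int_s^t\sup_{x,\theta}\big|\mathcal K^S(x,\theta,v)-\mathcal L_vf(x)\big|\,dv.
\end{aligned}
$$

Now let $S\to\infty$. The first term tends to zero, because its inner integral does so as $r\to\infty$. The second tends to zero by bounded convergence, because the supremum does so for almost every $v$. $\square$

The argument uses the mean values only at $\theta=\theta^\varepsilon(v)$. It is therefore enough that, for almost every $v$, their values at this point do not depend on $\varepsilon$. This also covers constant, rationally dependent frequencies with a fixed initial phase.

## 5. Summary

We proved the diffusion approximation theorem of [3] from the identity (4.3) and a covariance bound. Applied to the fourth power of an increment, the identity gives tightness. Applied to a test function and translated by $\varepsilon r$, it gives the generator. The noise enters only through its integrable mixing rate, and the convergence of the phase averages need not be uniform in $z$. For the forward scattering model of a slowly varying waveguide, the theorem yields the diffusion limit of the mode amplitudes on each sector between turning points.

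## Appendix A. The hypotheses

This appendix compares assumptions. It is not used in the proof of Theorem 2.

**Regularity.** The uniform bounds and the continuity in $\theta$ required in property 1 are implicit in [3], whose proof takes suprema over $q$ and $\theta$ and differentiates in $\theta$.

**Mixing processes.** For a $\phi$-mixing process, $|\operatorname{Cov}(\Phi,Y)|$ is at most $2\phi\|\Phi\|_{L^1}\|Y\|_\infty$, and also at most $2\phi^{1/2}\|\Phi\|_{L^2}\|Y\|_{L^2}$ [2, section 20]. Thus (2.1) holds if $\phi$ is integrable. If $\phi^{1/2}$ is integrable, it holds for the reversed process as well.

**Markov processes.** Let $q$ have generator $Q$, semigroup $\mathsf P_\zeta$ and invariant law $\pi$. The Markov property gives

$$
\rho(\zeta)=\sup_{|g|\le1}\|\mathsf P_\zeta g-\pi(g)\|_{L^2(\pi)}.
$$

Suppose that the Fredholm alternative holds in its usual constructive form: for each centered $g$, the equation $Qu=g$ is solved by the absolutely convergent integral $-\int_0^\infty\mathsf P_\zeta g\,d\zeta$. The underlying space may be the bounded measurable functions, the bounded continuous functions on a metric space, or $L^2(\pi)$.

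We use the argument of Datko and Pazy. Since $\|\mathsf P_\zeta g\|$ is nonincreasing and integrable, $\zeta\|\mathsf P_\zeta g\|$ is bounded. By uniform boundedness, $\|\mathsf P_\zeta\|\le C/\zeta$ on centered functions. The semigroup property improves this to exponential decay, so (2.1) holds.

One may instead assume only the property on which the proof in [3] relies. It says that $(Q+\beta\partial_\theta)f=g$ has a bounded periodic solution for every $\beta>0$ and every bounded periodic $g$ that is centered in $q$. This also implies (2.1), as we now show.

Let $\mathcal B_0$ be the space of bounded measurable centered functions. Given $u\in\mathcal B_0$ and $\tau>0$, take $\beta=1/\tau$ and $g(\cdot,\theta)=\tau^{-1}\mathsf P_{(1-\theta)\tau}u$ for $0\le\theta<1$. Dynkin's formula over one period gives $(\mathsf P_\tau-I)f_0=\mathsf P_\tau u$, where $f_0=f(\cdot,0)$ may be taken centered. Thus $u=(I-\mathsf P_\tau)(u-f_0)$, and $I-\mathsf P_\tau$ maps $\mathcal B_0$ onto itself. It is also injective: if $w=\mathsf P_\tau w$ and $w=(I-\mathsf P_\tau)w'$, then $nw=w'-\mathsf P_{n\tau}w'$ is bounded in $n$.

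Hence $1$ is never in the spectrum of $\mathsf P_\tau|_{\mathcal B_0}$. It follows that the spectrum of $\mathsf P_1|_{\mathcal B_0}$ contains no root of unity, and that $1$ is isolated in the spectrum of $\mathsf P_1$. By Lotz's theorem [12], the spectral values of modulus one of a positive contraction on a Banach lattice are closed under integer powers. Since $1$ is isolated, they are all roots of unity. Therefore $\mathsf P_1|_{\mathcal B_0}$ has spectral radius less than one, and $\rho$ decays exponentially.

Solvability of $Qu=g$ alone, without convergence of the integral, is not sufficient for the theorem. The stationary rotation $q(\zeta)=q(0)+\zeta$ modulo one has this property. But with $\beta=1$, $\theta^\varepsilon(0)=0$ and $F=\cos2\pi(q-\theta)$, we get $X^\varepsilon(z)=x_o+\varepsilon^{-1/2}z\cos2\pi q(0)$.

**Dependence on the phase.** It is stated in [3] that the mean values are independent of $\theta$. This can fail on an interval of resonance, and then there may be no limit.

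Let $q$ be a symmetric Markov process with values $\pm1$, and take $F=q(\cos2\pi\theta_1+\cos2\pi\theta_2)$ and $\theta^\varepsilon(0)=0$. Let $\beta_1=1$. Let $\beta_2\ge1$ be smooth, equal to one for $z\ge1$, with $\int_0^1\beta_2=2$. For $z\ge1$ we have $\theta_2^\varepsilon=\theta_1^\varepsilon+1/\varepsilon$. The increment $X^\varepsilon(2)-X^\varepsilon(1)$ is zero when $1/\varepsilon\in\mathbb N+\frac12$, whereas it has a nondegenerate Gaussian limit along $1/\varepsilon\in\mathbb N$.

## Appendix B. Derivation of the coupled mode diffusion

Here we prove Theorem 1.

**Resonances.** Consider a nontrivial integer combination $\sum_{j\le J}m_j(k^2-j^2y)^{1/2}$, with $J\le N$, $m_J\ne0$ and $y=\pi^2/D^2$. It is analytic for $0<y<k^2/J^2$, and its derivative blows up at the right endpoint, so its zeros are isolated. Since $D$ is strictly monotone, $\beta_1,\dots,\beta_N$ are rationally independent except at countably many $z$. At all other points, the mean values are averages over the torus.

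**The leading term.** Let $U^\varepsilon$ be the propagator of (2.2) with $B^\varepsilon$ omitted. Theorem 2 applies to it, with $\theta=\vartheta/2\pi$ and the linear field $F=AU$. Thus $U^\varepsilon$ converges to a diffusion $U$, whose coefficients we now calculate.

For $j\ne l$, set $\delta=\beta_l-\beta_j$, $\gamma=\beta_l+\beta_j$ and $r_{jl}=(\nu'+i\gamma\nu)/(\delta\gamma)$. Differentiation shows that

$$
n_{jl}(\zeta)e^{i\delta\zeta}=\nu(\zeta)e^{i\delta\zeta}+\partial_\zeta\big(r_{jl}(\zeta)e^{i\delta\zeta}\big). \tag{B.1}
$$

Since $r_{jl}$ is bounded, we may replace $n_{jl}$ by $\nu$ in (4.5). Two entries of $A$ then have a nonzero limiting covariance only if their frequencies cancel. The martingale part of $dU$ is therefore $i\,dW\,U$, where $W$ is a Hermitian matrix valued Gaussian martingale whose only nonzero brackets are

$$
d\langle W_{jl},W_{lj}\rangle=G^{(c)}_{jl}\,dz\quad(j\ne l),\qquad d\langle W_{jj},W_{ll}\rangle=G^{(0)}_{jl}\,dz.
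$$

The drift is $HU$, where $H$ is the torus average of $\int_0^\infty\mathbb E[A(\zeta,\vartheta+\zeta\beta,z)A(0,\vartheta,z)]\,d\zeta$. This matrix is diagonal, with

$$
H_{jj}=-\sum_lc_{jl}^2\int_0^\infty\mathbb E[n_{jl}(\zeta)n_{lj}(0)]\,e^{i(\beta_l-\beta_j)\zeta}\,d\zeta.
$$

For $l\ne j$, we have $\mathbb E[\nu(\zeta)n_{lj}(0)]=-(\mathcal R''-2i\beta_j\mathcal R')(\zeta)/(\delta\gamma)$ and $\mathbb E[r_{jl}(0)n_{lj}(0)]=-i\mathcal R''(0)/(\delta\gamma^2)$. By (B.1) and integration by parts, the integral equals

$$
\int_0^\infty\mathcal R(\zeta)e^{i\delta\zeta}\,d\zeta-\frac i\delta\Big[\mathcal R(0)-\frac{\mathcal R''(0)}{\gamma^2}\Big].
$$

Hence

$$
H_{jj}=-\frac12G^{(0)}_{jj}-\frac12\sum_{l\ne j}\big(G^{(c)}_{jl}-iG^{(s)}_{jl}\big)+i\kappa_j^{(1)}.
$$

**The terms of order one.** The matrix $B^\varepsilon$ depends on the future of $\nu$, so we treat it by variation of constants. Appendix C shows that, with $\overline B=i\operatorname{diag}(\kappa_j^{(0)})$,

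$$
\mathbb E|B^\varepsilon(z)|+|\overline B(z)|\le Cz^{-3/4},\qquad \sup_{z\le T}\Big|\int_0^z(B^\varepsilon-\overline B)\Big|\to0\ \text{ in probability}. \tag{B.2}
$$

Write $b^\varepsilon=U^\varepsilon y^\varepsilon$, so that $dy^\varepsilon/dz=(U^\varepsilon)^{-1}B^\varepsilon U^\varepsilon y^\varepsilon$. Let $\bar y^\varepsilon$ solve the same initial value problem with $\overline B$ in place of $B^\varepsilon$. The trace of $A$ is imaginary, so $|\det U^\varepsilon|=1$. Both $(U^\varepsilon)^{-1}$ and $\bar y^\varepsilon$ are then continuous functions of the path $U^\varepsilon$, and their laws are tight. Gronwall's inequality gives

$$
\sup_{[0,T]}|y^\varepsilon-\bar y^\varepsilon|\le\exp\Big(\int_0^T|(U^\varepsilon)^{-1}B^\varepsilon U^\varepsilon|\Big)\,\sup_{z\le T}\Big|\int_0^z(U^\varepsilon)^{-1}(B^\varepsilon-\overline B)U^\varepsilon\bar y^\varepsilon\Big|.
$$

The exponential is bounded in probability. In the last integral, replace $(U^\varepsilon)^{-1}$ and $U^\varepsilon\bar y^\varepsilon$ by step functions on a fixed fine grid. By tightness and the first part of (B.2), the error is small in probability, uniformly in $\varepsilon$. The remaining integral tends to zero by the second part of (B.2).

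Thus $b^\varepsilon$ converges to $b=Uy$, where $dy/dz=U^{-1}\overline BUy$. The product rule gives the Itô equation

$$
db=i\,dW\,b+(H+\overline B)\,b\,dz. \tag{B.3}
$$

**Polar coordinates.** Let $dM_{jl}=\bar b_jb_l\,dW_{jl}$, so that $M_{lj}=\overline{M_{jl}}$. For $j<l$, the real and imaginary parts of these martingales are mutually orthogonal and orthogonal to the diagonal of $W$. Each has bracket $\frac12G^{(c)}_{jl}P_jP_l\,dz$. Itô's formula gives

$$
\begin{aligned}
dP_j&=-2\sum_{l\ne j}\operatorname{Im}dM_{jl}+\sum_{l\ne j}G^{(c)}_{jl}(P_l-P_j)\,dz,\\
d\psi_j&=dW_{jj}+\sum_{l\ne j}\frac{\operatorname{Re}dM_{jl}}{P_j}+\Big(\frac12\sum_{l\ne j}G^{(s)}_{jl}+\kappa_j^{(0)}+\kappa_j^{(1)}\Big)dz.
\end{aligned}
$$

The generator of this system is $\mathcal L_{P,z}+\mathcal L_{\psi,z}$. $\square$

## Appendix C. The evanescent waves

Here we describe $B^\varepsilon$ and prove (B.2). Let $\Gamma_{jl}=(-1)^{j+l}jl/(l^2-j^2)$. For $m\le N<l$, define

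$$
\begin{aligned}
u_{lm}(\zeta,z)&=\frac1{2\beta_l}\int_{\mathbb R}e^{-\beta_l|\xi|+i\beta_m\xi}(\nu''+2i\beta_m\nu')(\zeta+\xi)\,d\xi,\\
v_{lm}(\zeta,z)&=(\partial_\zeta+i\beta_m)u_{lm}=\frac12\int_{\mathbb R}\operatorname{sgn}(\xi)\,e^{-\beta_l|\xi|+i\beta_m\xi}(\nu''+2i\beta_m\nu')(\zeta+\xi)\,d\xi.
\end{aligned}
$$

In the model of [3, section 3.3.1], $B^\varepsilon_{jm}(z)=w_{jm}(z/\varepsilon,z)\,e^{i(\vartheta^\varepsilon_m-\vartheta^\varepsilon_j)}$, with

$$
w_{jj}=-\frac{i\sigma^2}{2\beta_j}\Big[\frac34\mu_j^2\nu^2+\Big(\frac{\pi^2j^2}{12}+\frac1{16}\Big)\nu'^2+\sum_{l>N}\Gamma_{jl}^2\big(\nu''u_{lj}+2\nu'v_{lj}\big)\Big].
$$

For $j\ne m$, we need only that $w_{jm}$ is a linear combination, with coefficients continuous in $z$, of

$$
1,\quad\nu'^2,\quad\nu\nu',\quad\nu\nu'',\quad\sum_{l>N}\Gamma_{jl}\Gamma_{lm}\nu''u_{lm},\quad\sum_{l>N}\Gamma_{jl}\Gamma_{lm}\nu'v_{lm}.
$$

**The bound.** The products $\Gamma_{jl}\Gamma_{lm}$ are $O(l^{-2})$, and $u_{lm}$, $v_{lm}$ are uniformly bounded as long as $\beta_l$ stays away from zero. The only exception is $l=N+1$, when $z=0$ is a turning point. In that case $\beta_l^2\ge cz$ for some $c>0$, and $|v_{lm}|\le C/\beta_l$.

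Integration by parts gives $u_{lm}=O(1)+\beta_l^{-1}\int g(\xi)\nu(\zeta+\xi)\,d\xi$, with a deterministic kernel $|g|\le Ce^{-\beta_l|\xi|}$. The last integral has second moment at most $\|\mathcal R\|_{L^1}\|g\|_{L^2}^2\le C/\beta_l$. Hence

$$
\mathbb E|w_{jm}|\le C\beta_{N+1}^{-3/2}\le Cz^{-3/4}.
$$

**The mean.** By stationarity, $\mathbb E[\nu'\partial_\zeta u_{lj}]=-\mathbb E[\nu''u_{lj}]$. Therefore

$$
-\mathbb E[\nu''u_{lj}+2\nu'v_{lj}]=\mathbb E[(\nu''-2i\beta_j\nu')u_{lj}]=\frac1{2\beta_l}\int_{\mathbb R}e^{-\beta_l|\xi|+i\beta_j\xi}(\partial_\xi+2i\beta_j)^2\mathcal R''(\xi)\,d\xi.
$$

After two integrations by parts, this becomes

$$
-\mathcal R''(0)+\frac1{\beta_l}\int_0^\infty\mathcal R''(\xi)e^{-\beta_l\xi}\big[(\beta_l^2-\beta_j^2)\cos\beta_j\xi-2\beta_j\beta_l\sin\beta_j\xi\big]d\xi.
$$

Since $\Gamma_{jl}^2=\mu_j^2\mu_l^2/(\beta_j^2+\beta_l^2)^2$ and $\mathbb E\nu'^2=-\mathcal R''(0)$, we obtain $\mathbb Ew_{jj}=i\kappa_j^{(0)}$. This proves the first part of (B.2).

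**The convergence.** Fix $\eta>0$. For $z\in[\eta,T]$, the functions $w_{jm}$ are bounded and their means are continuous in $z$. Truncating the series and the integrals approximates them uniformly by functions of $\nu$ on a bounded window around $\zeta$. Thus $B^\varepsilon(z)$ and $B^\varepsilon(z')$ decorrelate as $\varepsilon\to0$ when $z\ne z'$, and the variance of $\int_\eta^zB^\varepsilon$ tends to zero.

The mean of this integral tends to $\int_\eta^z\overline B$. Indeed, the off-diagonal entries vanish in the limit by the Riemann–Lebesgue lemma, because $\beta_m-\beta_j$ has no zeros. The integrals are uniformly Lipschitz in $z$, so their convergence in probability is uniform on $[\eta,T]$. Finally, the interval $[0,\eta]$ contributes at most $C\eta^{1/4}$ in expectation. Letting $\eta\to0$ proves the second part of (B.2).
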